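\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Galois Cohomology of Embeddable Cyclic Extensions]{A Short Proof of the Decomposition of Galois Cohomology for Embeddable Cyclic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a cyclic extension of degree $p^n$ of fields containing a primitive $p$th root of unity. For odd $p$, Lemire, Min\'a\v{c}, Schultz and Swallow restricted the dimensions of the summands of the $\F_p[\Gal(E/F)]$-module $H^m(G_E,\mu_p)$, and they decomposed this module explicitly when $E/F$ embeds in a cyclic extension of degree $p^{n+1}$. We give short proofs of both theorems, with no induction on $m$ or $n$, using the cohomology of $G_F$ with coefficients in $\F_p[t]/(t^\ell)$. The argument also covers $p=2$.
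\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}

If $E/F$ is a Galois extension, then $\Gal(E/F)$ acts on the cohomology of the absolute Galois group $G_E$. The modules that arise in this way are far from arbitrary, and restrictions on them help to distinguish absolute Galois groups from other profinite groups; see \cite{BLMS}.

Throughout, $p$ is a prime, $E/F$ is a cyclic extension of degree $p^n>1$ with group $G$, and $E$ contains a primitive $p$th root of unity $\xi_p$. The $\F_p[G]$-module $H^m(G_E,\mu_p)$ was determined for $m=n=1$ in \cite{MS}, for $m=1$ in \cite{MSS}, and for $n=1$ in \cite{LMS}. For arbitrary $m\geq 1$ and $n$, Lemire, Min\'a\v{c}, Schultz and Swallow \cite{LMSS} proved the next two theorems under the assumption $p>2$.

\begin{theorem}\label{th:coarse}
The $\F_p[G]$-module $H^m(G_E,\mu_p)$ is a direct sum of indecomposable modules, none of which has dimension strictly between $2p^{n-1}$ and $p^n$.
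\end{theorem}

Their main result concerns \emph{embeddable} extensions, those for which $E$ lies in a cyclic extension of $F$ of degree $p^{n+1}$. It involves the exceptional elements of \cite{MSS}, whose definition is recalled in Section~\ref{sec:field}. Let $E_i$ be the subfield of $E$ of degree $p^i$ over $F$.

\begin{theorem}\label{th:main}
Suppose that $E/F$ is embeddable, and let $a_n\in E^\times$ be any exceptional element. There is a decomposition into $\F_p[G]$-submodules
\[
H^m(G_E,\mu_p)=X_0\oplus\cdots\oplus X_{n-1}\oplus Y_0\oplus\cdots\oplus Y_n
\]
with the following properties.
\begin{enumerate}
\item $X_i$ and $Y_i$ are direct sums of indecomposable modules of dimension $p^i$.
\item $X_i\subseteq (a_n)\cup\res_{E/E_i}H^{m-1}(G_{E_i},\mu_p)$ and $Y_i\subseteq\res_{E/E_i}H^m(G_{E_i},\mu_p)$.
\item $(Y_i\oplus\cdots\oplus Y_n)^G=\res_{E/F}\cor_{E_i/F}H^m(G_{E_i},\mu_p)$ for $0\leq i\leq n$.
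\end{enumerate}
\end{theorem}

The proof in \cite{LMSS}, which is the only one we know of, takes place in Milnor $K$-theory. It establishes both theorems and several auxiliary statements by a simultaneous induction on $m$ and $n$. It relies on Hilbert~90 and the Kummer sequence for $K$-theory and on results of \cite{LMS} and \cite{MSS}, and one step needs a separate argument for $p=3$.

We replace this induction by a change of coefficients. By Shapiro's lemma, the cohomology of $G_{E_i}$ is the cohomology of $G_F$ with coefficients in $\F_p[t]/(t^\ell)$ for $\ell=p^i$. Once all the intermediate values of $\ell$ are allowed, Theorem~\ref{th:main} separates into two short steps. The first is arithmetic: a class in $H^m(G_F,\F_p)$ that lifts to $\F_p[t]/(t^{p^{i-1}+1})$ also lifts to $\F_p[t]/(t^{p^i})$. The second is a diagram chase, which expresses the module structure of $H^m(G_E,\mu_p)$ in terms of how far classes lift. The only deep input is the surjectivity of the norm residue map, on which \cite{LMSS} also depends. No result of \cite{LMS}, \cite{LMSS} or \cite{MSS} is assumed.

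Several of the ingredients have appeared before. The idea of combining permutation lattices with the vanishing of the Bockstein map modulo $p^2$ is due to Positselski \cite{P}. Our Corollary~\ref{co:norms} is a reformulation of part of \cite[Prop.~8]{P}, for which we give a direct proof, and for $n=1$ the filtration of $\F_p[G]$ by its ideals is used in the proof of \cite[Cor.~15]{P}. Presentations by permutation lattices for cyclic $p$-groups are studied in general by Torrecillas and Weigel \cite{TW}; we need only one explicit example. Our connecting maps are variants of the generalized Bockstein maps of Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW}, which grew out of \cite{S}. Finally, we follow \cite{LMS} and \cite{LMSS} in reading off a decomposition from a filtration of the fixed submodule.

Section~\ref{sec:prelim} sets up the notation and proves three elementary facts. Section~\ref{sec:lifting} contains the arithmetic step, and Section~\ref{sec:fixed} contains the diagram chase and the proof of Theorem~\ref{th:coarse}. We choose the summands of Theorem~\ref{th:main} in Section~\ref{sec:proof}.

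\begin{remark}
Nothing below requires $p$ to be odd. Theorem~\ref{th:main} therefore holds also for $p=2$, the case left open in \cite{LMSS}. For that prime the restriction in Theorem~\ref{th:coarse} is vacuous.
\end{remark}

\section{Preliminary Results}\label{sec:prelim}

Put $d=p^n$ and $G_i=\Gal(E_i/F)$. The degree $[F(\xi_p):F]$ divides both $p-1$ and $d$, so $\xi_p\in F$. We use $\xi_p$ to identify $\mu_p$ and its tensor powers with the trivial $G_F$-module $\F_p$.

\subsection{Galois Cohomology}

We quote the norm residue theorem of Rost and Voevodsky.

\begin{theorem}[\cite{V1,V2}]\label{th:normresidue}
If $K$ is a field of characteristic different from $p$ and $m\geq 0$, then the norm residue map $K^M_m(K)/p\to H^m(G_K,\mu_p^{\otimes m})$ is an isomorphism.
\end{theorem}

In particular $H^m(G_K,\mu_p^{\otimes m})$ is spanned by cup products of Kummer classes. Each Kummer class lifts to $H^1(G_K,\mu_{p^2})$, and so
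\begin{equation}\label{eq:lift}
H^m(G_K,\mu_{p^2}^{\otimes m})\longrightarrow H^m(G_K,\mu_p^{\otimes m})\quad\text{is surjective.}
\end{equation}
This is the only consequence of Theorem~\ref{th:normresidue} that we use.

Fix a cyclic extension $L/F$ of $p$-power degree containing $E$. We will take $L=E$ for Theorem~\ref{th:coarse} and $L=E(\sqrt[p]{a_n})$ for Theorem~\ref{th:main}. Let $\sigma$ generate $\Gal(L/F)$ and put $t=\sigma-1$, so that $\F_p[\Gal(L/F)]=\F_p[t]/(t^{[L:F]})$. For $0\leq\ell\leq[L:F]$ define
\[
A_\ell=\F_p[t]/(t^\ell),\qquad H^m_\ell=H^m(G_F,A_\ell),
\]
where $G_F$ acts on $A_\ell$ through $\Gal(L/F)$. Multiplication on the coefficients makes $H^m_\ell$ an $\F_p[t]$-module killed by $t^\ell$.

For $k\leq\ell$, let $\pi_k\colon A_\ell\to A_k$ be the projection and let $\iota_\ell\colon A_k\to A_\ell$ be multiplication by $t^{\ell-k}$. \emph{The subscript on a map always records its target.} When $k+\ell\leq[L:F]$, the sequence $0\to A_k\to A_{k+\ell}\to A_\ell\to0$ gives an exact sequence of $\F_p[t]$-modules
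\begin{equation}\label{eq:les}
H^{m-1}_{k+\ell}\xrightarrow{\ \pi_\ell\ }H^{m-1}_\ell\xrightarrow{\ \delta_k\ }H^m_k\xrightarrow{\ \iota_{k+\ell}\ }H^m_{k+\ell}\xrightarrow{\ \pi_\ell\ }H^m_\ell .
\end{equation}
Whenever the maps are defined, we have
\begin{equation}\label{eq:rules}
\iota_\ell\pi_k=t^{\ell-k}\ \text{ on }H^m_\ell,\qquad \pi_j\delta_k=\delta_j,\qquad \delta_k\iota_\ell=\delta_k .
\end{equation}
The first identity holds already on $A_\ell$. The other two express the naturality of connecting maps for the morphisms $(\pi,\pi,\mathrm{id})$ and $(\mathrm{id},\iota,\iota)$ of short exact sequences.

Since $A_{p^i}=\F_p[G_i]$, Shapiro's lemma \cite[Chap.~I, \S6]{NSW} identifies
\[
H^m_{p^i}=H^m(G_{E_i},\mu_p)\qquad(0\leq i\leq n).
\]
Between these groups $\iota$ is restriction and $\pi$ is corestriction. Multiplication by $1+t$ is the natural action of the generator $\sigma^{-1}$. Hence the $\F_p[G]$-submodules of $H^m_d=H^m(G_E,\mu_p)$ are its $\F_p[t]$-submodules, and its fixed submodule is $\ker t$.

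\subsection{Field Results}\label{sec:field}

Let $S$ be the set of $a\in E^\times$ with $N_{E/F}(a)\in E^{\times p}\setminus F^{\times p}$. Define the level of $a$ to be the least $i\in\{-\infty,0,\dots,n\}$ with $\sigma(a)/a\in E_i^\times E^{\times p}$, where $E_{-\infty}^\times=\{1\}$. As in \cite{LMSS}, an \emph{exceptional element} is an element of $S$ of the smallest possible level.

\begin{lemma}\label{le:exceptional}
If $E/F$ is embeddable, then $a\in E^\times$ is exceptional if and only if $E(\sqrt[p]{a})/F$ is cyclic of degree $pd$.
\end{lemma}

\begin{proof}
We show that $E(\sqrt[p]{a})/F$ is cyclic of degree $pd$ if and only if $a$ lies in $S$ and has level $-\infty$. This suffices, because embeddability and Kummer theory then show that the smallest level in $S$ is $-\infty$.

Either condition implies that $a\notin E^{\times p}$ and $\sigma(a)/a\in E^{\times p}$. (For the first, note that the $p$-group $G$ acts trivially on any stable subgroup of order $p$ in $E^\times/E^{\times p}$.) So assume these two properties, and let $\alpha^p=a$. Then $E(\alpha)/F$ is Galois of degree $pd$. If $\tau$ extends $\sigma|_E$ to $E(\alpha)$, this extension is cyclic exactly when $\tau^d\neq1$. Each $\tau^k(\alpha)$ lies in $\alpha E^\times$ and $p$ divides $d$, so $\beta=\prod_{k=0}^{d-1}\tau^k(\alpha)$ lies in $E$. Moreover
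\[
\beta^p=N_{E/F}(a),\qquad \sigma(\beta)/\beta=\tau^d(\alpha)/\alpha .
\]
As $\xi_p\in F$, we conclude that $a\in S\iff\beta\notin F\iff\tau^d\neq1$.
\end{proof}

\begin{lemma}\label{le:cup}
Suppose that $L=E(\sqrt[p]{a})$ has degree $pd$ over $F$. Then $\delta_d\colon H^{m-1}_d\to H^m_d$ is cup product with a nonzero multiple of $(a)$.
\end{lemma}

\begin{proof}
Put $s=t^d=\sigma^d-1$. The elements $1,\sigma,\dots,\sigma^{d-1}$ form a basis of $A_{2d}$ over $\F_p[s]/(s^2)$. Thus $0\to A_d\to A_{2d}\to A_d\to0$ is induced from the sequence of $G_E$-modules
\[
0\longrightarrow\F_p\xrightarrow{\ s\ }\F_p[s]/(s^2)\longrightarrow\F_p\longrightarrow0 .
\]
Shapiro's isomorphism commutes with connecting maps, so $\delta_d$ is cup product with the class of this extension in $H^1(G_E,\F_p)$. That class is a character with kernel $G_L$, hence a nonzero multiple of $(a)$.
\end{proof}

\subsection{Module Theory}

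Let $W$ be an $\F_p[t]$-module killed by $t^d$, possibly of infinite dimension. Put $V_\ell=t^{\ell-1}(\ker t^\ell)$, so that
\[
\ker t=V_1\supseteq V_2\supseteq\cdots\supseteq V_{d+1}=0 .
\]
The next lemma is the usual construction of a Jordan basis.

\begin{lemma}\label{le:jordan}
For $1\leq\ell\leq d$, choose a subset $\mathcal J_\ell\subseteq\ker t^\ell$ that $t^{\ell-1}$ carries bijectively to a basis of $V_\ell/V_{\ell+1}$. Then
\[
W=\bigoplus_{\ell=1}^d\ \bigoplus_{b\in\mathcal J_\ell}\F_p[t]\,b .
\]
For $b\in\mathcal J_\ell$, the summand $\F_p[t]\,b\simeq A_\ell$ is indecomposable of dimension $\ell$, and the kernel of $t$ on it is spanned by $t^{\ell-1}b$.
\end{lemma}

\begin{proof}
For each $k$, multiplication by $t^{k-1}$ is an isomorphism from $\ker t^k/\ker t^{k-1}$ to $V_k$. It carries the elements $t^{\ell-k}b$, with $\ell\geq k$ and $b\in\mathcal J_\ell$, to a basis. Letting $k$ run from $1$ to $d$, we see that the elements $t^jb$ with $b\in\mathcal J_\ell$ and $0\leq j<\ell\leq d$ form a basis of $W$.
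\end{proof}

\section{The Subspaces $I^m_\ell$}\label{sec:lifting}

For $1\leq\ell\leq d$, let $I^m_\ell=\pi_1H^m_\ell$ be the space of classes in $H^m(G_F,\F_p)$ that lift to coefficients in $A_\ell$. These spaces decrease as $\ell$ grows, and
\[
I^m_{p^i}=\cor_{E_i/F}H^m(G_{E_i},\mu_p).
\]
The remaining $I^m_\ell$ are determined by the following result, in which any $m\geq0$ is allowed.

\begin{proposition}\label{pr:generation}
Let $q=p^{i-1}$ with $1\leq i\leq n$. If $q\leq\ell\leq pq$, then
\[
H^m_\ell=\pi_\ell H^m_{pq}+\iota_\ell H^m_q .
\]
\end{proposition}

To prove it, put $P=\Z_p[G_i]\oplus\Z_p[G_{i-1}]$, and continue to write $t=\sigma-1$ in these group rings. Let $Q$ be the kernel of the surjection
\[
P\longrightarrow P/pP=A_{pq}\oplus A_q\xrightarrow{\ (\pi_\ell,\,\iota_\ell)\ }A_\ell,\qquad (u,v)\longmapsto u+t^{\ell-q}v .
\]

\begin{lemma}\label{le:lattice}
The $\Z_p[G_i]$-modules $Q$ and $P$ are isomorphic.
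\end{lemma}

\begin{proof}
The elements $e=(t^{\ell-q},-1)$ and $(p,0)$ generate $Q$. Indeed, subtracting a multiple of $e$ brings any element of $Q$ to the form $(u,0)$, where $u$ lies in the ideal $(p,t^\ell)=(p,\,t^{\ell-q}(\sigma^q-1))$; and $(t^{\ell-q}(\sigma^q-1),0)=(\sigma^q-1)e$.

Let $\nu=1+\sigma^q+\cdots+\sigma^{(p-1)q}$. Then $\nu=t^{pq-q}+pw$ for some $w\in\Z_p[G_i]$. The augmentation of $w$ is $1$, so $w$ is a unit of the local ring $\Z_p[G_i]$. Therefore $Q$ is also generated by $e$ and
\[
f=w\cdot(p,0)+t^{pq-\ell}e=(\nu,\,-t^{pq-\ell}).
\]
Since $\sigma^q$ fixes $f$, the rule $(u,v)\mapsto ue+vf$ defines a surjection $P\to Q$. It is injective because $P$ and $Q\supseteq pP$ are free $\Z_p$-modules of the same finite rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:generation}]
Since $pP\subseteq Q$, there is a commutative diagram of finite $G_F$-modules killed by $p^2$, with exact rows:
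\[
\xymatrix{
0\ar[r]&Q/pQ\ar[r]\ar@{=}[d]&P/pQ\ar[r]\ar[d]^{p}&P/Q\ar[r]\ar[d]^{p}&0\\
0\ar[r]&Q/pQ\ar[r]^-{p}&Q/p^2Q\ar[r]&Q/pQ\ar[r]&0.
}
\]
Tensor it with $T=\mu_{p^2}^{\otimes m}$. The rows stay exact because $T$ is free over $\Z/p^2\Z$, and modules killed by $p$ are unchanged because $T/pT=\F_p$.

By Lemma~\ref{le:lattice} and Shapiro's lemma, the map
\[
H^m(G_F,(Q/p^2Q)\otimes T)\longrightarrow H^m(G_F,Q/pQ)
\]
is the direct sum of the surjections \eqref{eq:lift} for $K=E_i$ and $K=E_{i-1}$. Hence the connecting map of the bottom row vanishes on $H^m$. The connecting map of the top row factors through it, so it vanishes as well, and
\[
H^m(G_F,(P/pQ)\otimes T)\longrightarrow H^m(G_F,P/Q)=H^m_\ell
\]
is surjective. As $pQ\subseteq pP\subseteq Q$, this surjection factors through $H^m(G_F,P/pP)=H^m_{pq}\oplus H^m_q$.
\end{proof}

\begin{corollary}[{cf.~\cite[Prop.~8]{P}}]\label{co:norms}
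If $1\leq i\leq n$ and $p^{i-1}<\ell\leq p^i$, then $I^m_\ell=I^m_{p^i}$.
\end{corollary}

\begin{proof}
Apply $\pi_1$ to the equality in Proposition~\ref{pr:generation}. The map $\pi_1\iota_\ell$ is zero on $A_q$ because $\ell>q$.
\end{proof}

\section{Fixed Elements and Norms}\label{sec:fixed}

From now on $m\geq1$, and $\ker t^\ell$ and $V_\ell$ refer to the module $W=H^m_d=H^m(G_E,\mu_p)$. For $1\leq\ell\leq d$ put $B_\ell=\iota_dI^m_\ell$. Since $t^{\ell-1}=\iota_\ell\pi_1$ on $H^m_\ell$, we have
\begin{equation}\label{eq:B}
t^{\ell-1}\iota_dH^m_\ell=B_\ell,\qquad\text{and in particular}\quad V_d=B_d .
\end{equation}
On $W$ we have $t^\ell=\iota_d\pi_{d-\ell}$. The exact sequence \eqref{eq:les} therefore gives
\begin{equation}\label{eq:start}
\pi_{d-\ell}(\ker t^\ell)\subseteq\delta_{d-\ell}H^{m-1}_\ell,\qquad \ker\bigl(\pi_{d-\ell}|_W\bigr)=\iota_dH^m_\ell .
\end{equation}

When $[L:F]=pd$, the map $\delta_d$ is defined on $H^{m-1}_\ell$ for every $\ell\leq d$, because $d+\ell\leq pd$. This is where embeddability enters. In that case we put $C_\ell=\delta_dI^{m-1}_\ell$, and \eqref{eq:rules} gives
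\begin{equation}\label{eq:C}
t^{\ell-1}\delta_dH^{m-1}_\ell=\delta_d\iota_\ell\pi_1H^{m-1}_\ell=C_\ell .
\end{equation}

\begin{proposition}\label{pr:fixed}
Suppose that $[L:F]=pd$. Then $V_\ell=B_\ell+C_\ell$ for $1\leq\ell\leq d$, and $B_1\cap C_1\subseteq B_d$.
\end{proposition}

\begin{proof}
Let $\gamma\in\ker t^\ell$. By \eqref{eq:start} there is $x\in H^{m-1}_\ell$ with $\pi_{d-\ell}\gamma=\delta_{d-\ell}x=\pi_{d-\ell}\delta_dx$, and then $\gamma-\delta_dx\in\iota_dH^m_\ell$. Since $t^\ell$ kills $H^m_\ell$ and $H^{m-1}_\ell$, it follows that
\[
\ker t^\ell=\iota_dH^m_\ell+\delta_dH^{m-1}_\ell .
\]
Multiplying by $t^{\ell-1}$ gives the first assertion.

For the second, suppose that $\delta_dx=\iota_dy$ with $x\in H^{m-1}_1$ and $y\in H^m_1$. Applying $\pi_{d-1}$ gives $\delta_{d-1}x=0$, so $x\in I^{m-1}_d$ by \eqref{eq:les}. Thus $\delta_dx\in C_d\subseteq V_d=B_d$.
\end{proof}

Without embeddability $\delta_d$ is not available, but Proposition~\ref{pr:generation} supplies an element $z$ that can take the place of $\delta_dx$.

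\begin{proof}[Proof of Theorem~\ref{th:coarse}]
Take $L=E$ and $q=p^{n-1}$. By Lemma~\ref{le:jordan} it is enough to show that $V_\ell\subseteq V_d$ whenever $2q<\ell<d$. Let $\gamma\in\ker t^\ell$ for such an $\ell$.

Proposition~\ref{pr:generation} gives $H^{m-1}_\ell=\pi_\ell H^{m-1}_d+\iota_\ell H^{m-1}_q$, and $\delta_{d-\ell}$ kills the first term. So by \eqref{eq:start} and \eqref{eq:rules} there is $x\in H^{m-1}_q$ with $\pi_{d-\ell}\gamma=\delta_{d-\ell}x$. Using Proposition~\ref{pr:generation} again, write
\[
\delta_{d-q}x=\pi_{d-q}z+\iota_{d-q}y,\qquad z\in H^m_d,\quad y\in H^m_q .
\]
Applying $\iota_d$ to this equation gives $0=t^qz+\iota_dy$, and hence $t^{2q}z=0$. Applying $\pi_{d-\ell}$ instead gives $\pi_{d-\ell}\gamma=\pi_{d-\ell}z$, because $\pi_{d-\ell}\iota_{d-q}\colon A_q\to A_{d-\ell}$ is multiplication by $t^{d-2q}$, which is zero. Thus $\gamma-z\in\iota_dH^m_\ell$. By \eqref{eq:B} and Corollary~\ref{co:norms},
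\[
t^{\ell-1}\gamma=t^{\ell-1}(\gamma-z)\in B_\ell=B_d=V_d .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

By Lemma~\ref{le:exceptional} we may take $L=E(\sqrt[p]{a_n})$, and then Proposition~\ref{pr:fixed} applies. For $\ell<d$ it gives
\[
B_\ell\cap V_{\ell+1}=B_{\ell+1}+(B_\ell\cap C_{\ell+1})=B_{\ell+1}.
\]
Put $B_{d+1}=0$. Then for each $1\leq\ell\leq d$, the quotient $B_\ell/B_{\ell+1}$ is a subspace of $V_\ell/V_{\ell+1}$, and together with the image of $C_\ell$ it spans $V_\ell/V_{\ell+1}$. If $\ell$ is not one of $1,p,\dots,p^n$, then both quotients are zero, by Corollary~\ref{co:norms} in degrees $m$ and $m-1$.

Now let $\ell=p^i$ with $0\leq i\leq n$. By Shapiro's lemma, Lemma~\ref{le:cup} and the identity $\delta_d=\delta_d\iota_d$, we have
\begin{align*}
\iota_dH^m_\ell&=\res_{E/E_i}H^m(G_{E_i},\mu_p),\\
\delta_dH^{m-1}_\ell&=(a_n)\cup\res_{E/E_i}H^{m-1}(G_{E_i},\mu_p).
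\end{align*}
These are submodules of $\ker t^\ell$, and by \eqref{eq:B} and \eqref{eq:C} multiplication by $t^{\ell-1}$ maps them onto $B_\ell$ and $C_\ell$ respectively. Choose a subset $\mathcal Y_i$ of the first that $t^{\ell-1}$ carries bijectively to a basis of $B_\ell/B_{\ell+1}$. Then choose a subset $\mathcal X_i$ of the second whose images complete this to a basis of $V_\ell/V_{\ell+1}$. The set $\mathcal X_n$ is empty because $V_d=B_d$.

Let $X_i$ and $Y_i$ be the submodules generated by $\mathcal X_i$ and $\mathcal Y_i$. Lemma~\ref{le:jordan}, with $\mathcal J_{p^i}=\mathcal X_i\sqcup\mathcal Y_i$ and all other $\mathcal J_\ell$ empty, gives the direct sum decomposition and property~(1). Property~(2) holds by construction. Finally, $(Y_i\oplus\cdots\oplus Y_n)^G$ is spanned by the sets $t^{p^j-1}\mathcal Y_j\subseteq B_{p^j}$ with $j\geq i$. These sets lift bases of all the nonzero quotients of the filtration $B_{p^i}\supseteq B_{p^i+1}\supseteq\cdots\supseteq B_{d+1}=0$. Therefore
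\[
(Y_i\oplus\cdots\oplus Y_n)^G=B_{p^i}=\res_{E/F}\cor_{E_i/F}H^m(G_{E_i},\mu_p),
\]
which is property~(3). \qed

\begin{thebibliography}{LLSWW}

\bibitem[BLMS]{BLMS} D.~Benson, N.~Lemire, J.~Min\'a\v{c}, and J.~Swallow. Detecting pro-$p$-groups that are not absolute Galois groups. \emph{J.~Reine Angew.~Math.} \textbf{613} (2007), 175--191.

\bibitem[LLSWW]{LLSWW} Y.~H.~J.~Lam, Y.~Liu, R.~Sharifi, P.~Wake, and J.~Wang. Generalized Bockstein maps and Massey products. \emph{Forum Math.~Sigma} \textbf{11} (2023). arXiv:2004.11510.

\bibitem[LMS]{LMS} N.~Lemire, J.~Min\'a\v{c}, and J.~Swallow. Galois module structure of Galois cohomology and partial Euler--Poincar\'e characteristics. \emph{J.~Reine Angew.~Math.} \textbf{613} (2007), 147--173.

\bibitem[LMSS]{LMSS} N.~Lemire, J.~Min\'a\v{c}, A.~Schultz, and J.~Swallow. Galois module structure of Galois cohomology for embeddable cyclic extensions of degree $p^n$. \emph{J.~London Math.~Soc.} (2) \textbf{81} (2010), 525--543. arXiv:0904.3719.

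\bibitem[MS]{MS} J.~Min\'a\v{c} and J.~Swallow. Galois module structure of $p$th-power classes of extensions of degree $p$. \emph{Israel J.~Math.} \textbf{138} (2003), 29--42.

\bibitem[MSS]{MSS} J.~Min\'a\v{c}, A.~Schultz, and J.~Swallow. Galois module structure of $p$th-power classes of cyclic extensions of degree $p^n$. \emph{Proc.~London Math.~Soc.} \textbf{92} (2006), 307--341.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg. \emph{Cohomology of number fields}, 2nd ed. Berlin: Springer-Verlag, 2008.

\bibitem[P]{P} L.~Positselski. Galois cohomology of certain field extensions and the divisible case of the Milnor--Kato conjecture. \emph{$K$-Theory} \textbf{36} (2005), 33--50. Statement numbers refer to arXiv:math/0209037.

\bibitem[S]{S} R.~Sharifi. Massey products and ideal class groups. \emph{J.~Reine Angew.~Math.} \textbf{603} (2007), 1--33.

\bibitem[TW]{TW} B.~Torrecillas and Th.~Weigel. Lattices and cohomological Mackey functors for finite cyclic $p$-groups. \emph{Adv.~Math.} \textbf{244} (2013), 533--569. arXiv:1209.1932.

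\bibitem[V1]{V1} V.~Voevodsky. Motivic cohomology with $\Z/2$-coefficients. \emph{Publ.~Math.~Inst.~Hautes \'Etudes Sci.} \textbf{98} (2003), 59--104.

\bibitem[V2]{V2} V.~Voevodsky. On motivic cohomology with $\Z/l$-coefficients. \emph{Ann.~of Math.} (2) \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
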